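\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,multicol}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\divc}{\mathbf c}
\newcommand{\divd}{\mathbf d}
\newcommand{\dive}{\mathbf e}
\newcommand{\divf}{\mathbf f}
\newcommand{\bbar}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
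\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{Blowing up elliptic algebras with power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative projective geometry, elliptic algebras, noncommutative blowing up, Hochschild cohomology}
\subjclass[2020]{14A22, 14H52, 16E40, 16S38, 16W50}

\begin{abstract}
Rogalski, Sierra and Stafford showed that an elliptic algebra $T$ can be blown up at any effective divisor $\divd$ of degree less than that of $T$, and that the resulting subalgebra $T(\divd)$ is again elliptic. We give a short proof of their theorem. Each element of $T$ can be expanded as a power series in the central element $g$, with coefficients that are rational sections of line bundles on the elliptic curve. The blowup consists of the elements whose coefficients vanish on prescribed divisors, and its structure follows by counting linear conditions.
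\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

When a point of a smooth surface is blown up, the sections of the $n$th power of the new anticanonical bundle are those old sections that vanish to order $n$ at the point. One can read off this condition from a Taylor series. The purpose of this paper is to show that noncommutative blowups can be handled in the same way.

We work over an algebraically closed field $\kk$. A connected graded domain $T=\kk\oplus T_1\oplus\cdots$ is an \emph{elliptic algebra} if it has a central element $g\in T_1$ for which $T/gT$ is a twisted homogeneous coordinate ring $B(E,\sM,\tau)$. Here $E$ is an elliptic curve, $\tau$ is an automorphism of infinite order, and $\sM$ is an invertible sheaf of positive degree. The number $\mu=\deg\sM$ is the \emph{degree} of $T$. We write $Q_{gr}(T)$ for the graded quotient ring and $h_T(t)$ for the Hilbert series.

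To each effective divisor $\divd$ on $E$ with $\deg\divd<\mu$, Rogalski, Sierra and Stafford \cite{RSS} attach a graded subalgebra $T(\divd)\subseteq T$, the \emph{blowup of $T$ at $\divd$}. We give a direct construction of this algebra and a new proof of their main result, \cite[Theorem~1.1]{RSS}.

\begin{theorem}\label{ithm:main}
{\rm (Theorem~\ref{thm:blowup})}
Let $T$ be an elliptic algebra of degree $\mu$, let $\divd$ be an effective divisor on $E$ of degree $d<\mu$, and put $R=T(\divd)$.
\begin{enumerate}
\item $R/gR\cong B(E,\sM(-\divd),\tau)$, so $R$ is elliptic of degree $\mu-d$. It is a strongly noetherian, Auslander-Gorenstein, Cohen-Macaulay maximal order, it satisfies the $\chi$ conditions of Artin and Zhang, and it has a balanced dualizing complex.
\item $h_R(t)=h_T(t)-dt/(1-t)^3$ and $Q_{gr}(R)=Q_{gr}(T)$.
\item If $\mu-d\geq2$, then $R_1$ generates $R$. If $\mu-d=1$, then $R_1$ and $R_2$ generate $R$, and the Veronese ring $R^{(2)}$ is generated in degree $1$.
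\item If $\divd=\divc+\dive$ with $\divc$ and $\dive$ effective, then $R=T(\divc)(\dive)$. Thus $R$ is reached by blowing up the points of $\divd$ one at a time, in any order.
\end{enumerate}
\end{theorem}

\noindent (The factor $t$ in Part~(2) is needed to make $\dim R_0=1$. It is missing from the arXiv version of \cite{RSS}.)

Our starting point is that, after a localisation, $T$ becomes the trivial deformation of $B=T/gT$. Let $\Omega\subset E$ be a finite union of $\tau$-orbits containing the support of $\divd$. Let $L\supseteq B$ be the $\ZZ$-graded ring of rational sections that have no poles on $\Omega$.

\begin{theorem}\label{ithm:expand}
{\rm (Theorem~\ref{thm:expand})}
The map $T\to B\subseteq L$ lifts to a homomorphism of graded $\kk[g]$-algebras $T\to L[[g]]$. This lift is unique up to conjugation.
\end{theorem}

Thus each $a\in T_n$ has an expansion $a_n+a_{n-1}g+a_{n-2}g^2+\cdots$ with $a_j\in L_j$, and we set
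\[
T(\divd)_n=\bigl\{a\in T_n : a_j \text{ vanishes on } \divd+\tau^{-1}(\divd)+\dots+\tau^{-j+1}(\divd)\text{ for } 1\leq j\leq n\bigr\}.
\]
It is then immediate that $T(\divd)$ is a ring, that $T(\divd)\cap gT=gT(\divd)$, and that blowups can be iterated. The number of equations bounds $\dim T(\divd)_n$ from below, and Riemann-Roch bounds it from above. The two bounds agree, and this identifies $T(\divd)/gT(\divd)$.

Noncommutative blowups were introduced by Van den Bergh \cite{VdB} at the level of categories. Rogalski \cite{Rog09} proved Theorem~\ref{ithm:main} when $T$ is the third Veronese ring of a generic quadratic Sklyanin algebra and $d\leq7$. The general proof in \cite{RSS} relies on the structure theory of finite length objects from \cite{VV,VdB}. From that theory it develops a calculus of right ideals indexed by layers of divisors, and it needs a further argument to iterate blowups when $d=\mu-1$. Our proof uses neither the structure theory nor these ideals, and the case $d=\mu-1$ needs attention only when we find generators. We return to the construction of \cite{RSS} in the last section, solely to check that it gives the same ring.

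Several of our ideas have precedents. Rains \cite{Ra1,Ra2} represents morphisms between line bundles on noncommutative rational and ruled surfaces by difference operators, and describes blowups by vanishing conditions on their coefficients. Our definition of $T(\divd)$ follows that pattern. His operators come from an explicit construction of the surface, whereas Theorem~\ref{ithm:expand} supplies formal ones for an arbitrary elliptic algebra. The view of $T$ as a deformation of $B$ is developed in \cite{Ra3}. We deduce Theorem~\ref{ithm:expand} from a vanishing of Hochschild cohomology by Gerstenhaber's rigidity argument \cite{Ge}. Squeezing a Hilbert series between two bounds is also a feature of \cite{Rog09} and of \cite[Lemma~4.4]{RSS}. Finally, the homological properties in Theorem~\ref{ithm:main}(1) hold for every elliptic algebra, and we obtain them from the same standard lifting theorems as those papers do.

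\subsection*{Organisation of the paper}
Section~\ref{BACKGROUND} sets up notation and records the published results that we use. Theorem~\ref{ithm:expand} is proved in Section~\ref{EXPANSIONS} and Theorem~\ref{ithm:main} in Section~\ref{BLOWUP}. Section~\ref{COMPARE} compares our definition with the original one.

\section{Basic properties}\label{BACKGROUND}

The following assumption is in force throughout. Note that it allows $\mu=1$.

\begin{hypothesis}\label{hyp:main}
$T$ is an elliptic algebra of degree $\mu\geq1$, with $T/gT=B=B(E,\sM,\tau)$. The image in $B$ of an element or subset of $T$ is denoted by a bar.
\end{hypothesis}

Write $\sF^\tau=\tau^*\sF$ and $\sM_n=\sM\otimes\sM^\tau\otimes\dots\otimes\sM^{\tau^{n-1}}$. Then $B_n=H^0(E,\sM_n)$, and the product of $a\in B_m$ with $b\in B_n$ is $a\otimes(\tau^m)^*b$. By Riemann-Roch, $\dim T_n=1+\mu\binom{n+1}{2}$. Since $\tau$ has infinite order, it is translation by a non-torsion point. In particular $\sN^{\tau^m}\not\cong\sN$ whenever $\sN$ is invertible of positive degree and $m\neq0$.

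\begin{lemma}\label{lem:mult}
{\rm (\cite[Lemma~3.1(1)]{Rog09})}
Let $\sL$ and $\sL'$ be invertible sheaves on $E$ of degree at least $2$. Unless they are isomorphic and of degree $2$, the map $H^0(E,\sL)\otimes H^0(E,\sL')\to H^0(E,\sL\otimes\sL')$ is surjective. \qed
\end{lemma}

The terms in the next result are defined in \cite[Section~2]{Rog09}.

\begin{proposition}\label{prop:standard}
$T$ is strongly noetherian, Auslander-Gorenstein and Cohen-Macaulay. It satisfies $\chi$, has cohomological dimension $2$ and has a balanced dualizing complex.
\end{proposition}

\begin{proof}
For every ample $\sM$, the ring $B$ is strongly noetherian, Auslander-Gorenstein and Cohen-Macaulay, and on both sides it satisfies $\chi$ and has cohomological dimension $1$ \cite[Lemma~2.2]{Rog09}. These properties lift through a central regular homogeneous element of positive degree, with the cohomological dimension rising by at most one. See \cite[Proposition~4.9]{ASZ} for the first, \cite[Theorem~5.10]{Le} for the next two and \cite[Theorem~8.8]{AZ} for the last two. The Cohen-Macaulay property gives $T$ depth $\GKdim T=3$, so its cohomological dimension is exactly $2$. A noetherian connected graded algebra that satisfies $\chi$ and has finite cohomological dimension on both sides has a balanced dualizing complex \cite[Theorem~6.3]{VdB97}.
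\end{proof}

Let $Q=Q_{gr}(B)$. For each $n\in\ZZ$, the space $Q_n$ consists of the rational sections of $\sM_n$, where $\sM_n=(\sM^{\tau^{n}}\otimes\dots\otimes\sM^{\tau^{-1}})^{-1}$ if $n<0$. A nonzero $a\in Q_n$ therefore has a divisor $\dv a$, and $a\in B$ exactly when $\dv a\geq0$. Moreover,
\begin{equation}\label{eq:div}
\dv(ab)=\dv a+\tau^{-m}(\dv b)\qquad\text{for nonzero } a\in Q_m,\ b\in Q_n.
\end{equation}
Given a divisor $\divd$, define $\divd_n$ for all $n\in\ZZ$ by $\divd_0=0$ and $\divd_{n+1}=\divd_n+\tau^{-n}(\divd)$. Then
\begin{equation}\label{eq:cocycle}
\divd_{m+n}=\divd_m+\tau^{-m}(\divd_n)\qquad\text{and}\qquad \sM(-\divd)_n=\sM_n(-\divd_n).
\end{equation}
If $\divd$ is effective, then $\divd_n$ increases with $n$; in particular $\divd_n\leq0$ for $n\leq0$.

\begin{notation}\label{not:L}
Fix a finite, possibly empty, union $\Omega$ of $\tau$-orbits in $E$. For a homogeneous $a\in Q$ and a divisor $\dive$, write $a\succeq\dive$ if either $a=0$ or $\dv a-\dive$ is nonnegative at every point of $\Omega$. Put
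\[
L=\bigoplus_{n\in\ZZ}\{a\in Q_n : a\succeq0\}\qquad\text{and}\qquad A=L_0\subseteq\kk(E).
\]
By \eqref{eq:div}, $L$ is a ring containing $B$, and a nonzero homogeneous element is a unit of $L$ if its divisor avoids $\Omega$.
\end{notation}

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item Every invertible sheaf of degree at least $2$ on $E$ has a global section with no zeros on $\Omega$.
\item $L$ is a left and right Ore localisation of $B$, and $L=A[z,z^{-1};\tau]$ for some unit $z\in L_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An orbit contains at most one of the infinitely many torsion points of $E$, so no finite union of orbits covers $E$. After subtracting points outside $\Omega$, we may assume that the sheaf has degree $2$. There is then $c\in E$ such that each pair of points $p,\,c-p$ (in the group law) is the divisor of a section. Choose $p$ outside $\Omega\cup(c-\Omega)$, which is again a finite union of orbits.

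(2) Let $\mathcal S$ be the set of homogeneous elements of $B$ that are units of $L$. Let $a\in L_m$ have divisor of poles $\divf$, which avoids $\Omega$. For $n\gg0$, applying Part~(1) to $\sM_n(-\tau^m(\divf))$ and to $\sM_n(-\tau^{-n}(\divf))$ gives $s,s'\in\mathcal S\cap B_n$ with $as\in B$ and $s'a\in B$. Hence $L=B\mathcal S^{-1}=\mathcal S^{-1}B$. For $z$, take the ratio of elements of $\mathcal S$ of degrees $3$ and $2$.
\end{proof}

\section{Power series expansions}\label{EXPANSIONS}

In this section we prove Theorem~\ref{ithm:expand}. The reason it holds is that the graph of $\tau^n$ misses the diagonal of $E\times E$ when $n\neq0$.

Write $\HH^i(B,L)_n$ for the Hochschild cohomology of the complex of cochains $B^{\otimes i}\to L$ that raise degrees by $n$. Equivalently, it is $\Ext^i(B,L[n])$ in the category of graded $B$-bimodules, where $L[n]_j=L_{n+j}$.

\begin{lemma}\label{lem:HH}
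If $n\neq0$, then $\HH^i(B,L)_n=0$ for all $i$.
\end{lemma}

\begin{proof}
Below, $\Ext_{B^e}$ and $\Ext_{L^e}$ are taken in the categories of graded bimodules. By Lemma~\ref{lem:L}(2), $L$ is flat over $B$ on both sides and $L\otimes_BL=L$. Tensoring a free bimodule resolution of $B$ with $L$ on both sides therefore gives
\[
\HH^i(B,L)_n=\Ext^i_{B^e}(B,L[n])=\Ext^i_{L^e}(L,L[n]).
\]
Let $\theta$ be the bimodule map $a\otimes b\mapsto az\otimes z^{-1}b$ of $L\otimes_AL$. The elements $e_j=z^j\otimes z^{-j}$ form a left $L$-basis, and $\theta(e_j)=e_{j+1}$. So we have an exact sequence of graded bimodules
\[
0\longrightarrow L\otimes_AL\xrightarrow{\ 1-\theta\ }L\otimes_AL\longrightarrow L\longrightarrow0,
\]
and it is enough to prove that $\Ext^i_{L^e}(L\otimes_AL,L[n])=0$ for all $i$. As $L$ is free over $A$ on both sides, this group is $\Ext^i_{A\otimes_\kk A}(A,L_n)$.

Let $f\in A$. In the commutative ring $A\otimes_\kk A$, the element $f\otimes1-1\otimes f$ kills $A$, while $f^{\tau^n}\otimes1-1\otimes f$ kills $L_n=Az^n$. Hence $(f-f^{\tau^n})\otimes1$ kills the Ext group. It remains to see that the functions $f-f^{\tau^n}$ generate the unit ideal of $A$. Choose $e\in E\setminus\Omega$ and let $f$ run over the regular functions on the affine curve $E\setminus\{e\}$. These separate points and $\tau^n$ has no fixed point, so the functions $f-f^{\tau^n}$ have no common zero on the affine curve $U=E\setminus\{e,\tau^{-n}(e)\}$. By the Nullstellensatz they generate the unit ideal of $\sO(U)\subseteq A$.
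\end{proof}

\begin{definition}\label{def:expansion}
For a graded subring $S\subseteq Q$, let $S[[g]]$ be the graded ring whose part of degree $n$ consists of the formal series $\sum_{j\leq n}s_jg^{n-j}$ with $s_j\in S_j$. The variable $g$ is central. An \emph{expansion of $T$ along $\Omega$} is a homomorphism of graded $\kk[g]$-algebras $\phi:T\to L[[g]]$ such that $\phi(a)\equiv\bbar a \pmod g$ for all $a\in T$.
\end{definition}

Note that a homogeneous series is invertible in $L[[g]]$ if its constant term is invertible in $L$.

\begin{theorem}\label{thm:expand}
$T$ has an expansion along $\Omega$. Any two expansions along $\Omega$ are conjugate by a unit of $L[[g]]_0$.
\end{theorem}

\begin{proof}
By choosing a graded complement to $gT$, identify $T$ with $B\otimes\kk[g]$ as a graded $\kk[g]$-module. This gives a graded $\kk[g]$-linear map $\psi:T\to L[[g]]$ with $\psi(a)\equiv\bbar a\pmod g$, which we correct one order at a time. Suppose that $\psi$ is multiplicative modulo $g^r$, where $r\geq1$. Then
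\[
\psi(a)\psi(b)-\psi(ab)\equiv c(\bbar a,\bbar b)\,g^r\pmod{g^{r+1}}
\]
for a map $c:B\otimes B\to L$ of degree $-r$, and associativity says that $c$ is a Hochschild cocycle. By Lemma~\ref{lem:HH}, $c(x,y)=xf(y)-f(xy)+f(x)y$ for some $f:B\to L$ of degree $-r$. Extend $f$ to $T$ by $\kk[g]$-linearity. Then $\psi-g^rf$ is multiplicative modulo $g^{r+1}$. These corrections converge $g$-adically to a multiplicative map $\phi$. As $\phi(1)$ is an invertible idempotent, it equals $1$.

Now let $\phi$ and $\phi'$ be expansions that agree modulo $g^r$, where $r\geq1$. Then $\phi'(a)-\phi(a)\equiv\delta(\bbar a)g^r\pmod{g^{r+1}}$ for a derivation $\delta:B\to L$ of degree $-r$. By Lemma~\ref{lem:HH}, $\delta(x)=vx-xv$ for some $v\in L_{-r}$. Conjugating $\phi$ by $1+vg^r$ makes it agree with $\phi'$ modulo $g^{r+1}$. The product of the successive conjugating elements converges in $L[[g]]_0$.
\end{proof}

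Once $\phi$ is fixed, we write $\phi(a)=\sum_{j\leq n}a_jg^{n-j}$ for $a\in T_n$, and put $a_j=0$ for $j>n$. Thus
\begin{equation}\label{eq:coeffs}
a_j\in L_j,\qquad a_n=\bbar a,\qquad (ga)_j=a_j,\qquad (ab)_j=\sum_i a_ib_{j-i}.
\end{equation}

As a first application we show that elliptic algebras are maximal orders. For blowups of the Sklyanin algebra this is \cite[Theorem~6.7]{Rog09}. We include a proof, by the usual method of reducing modulo $g$, so as to cover every degree.

\begin{corollary}\label{cor:maxorder}
$T$ is a maximal order.
\end{corollary}

\begin{proof}
By \cite[Lemma~9.1]{Rog04}, an $\mathbb N$-graded noetherian domain is a maximal order provided that it equals the left and the right order, taken in its graded quotient ring, of each nonzero graded ideal $I$. By symmetry, we need only show that a homogeneous $y\in Q_{gr}(T)$ with $yI\subseteq I$ lies in $T$. After dividing $I$ by a power of $g$, we may assume that $\bbar I\neq0$.

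The homogeneous elements of $\bbar I$ have no common zero. Indeed, given $p\in E$ and a nonzero homogeneous $b\in\bbar I$, choose $n\geq2$ so that $b$ does not vanish at $\tau^n(p)$, and choose $s\in B_n$ not vanishing at $p$. Then $sb$ does not vanish at $p$. It follows from \eqref{eq:div} that a homogeneous $x\in Q$ with $x\bbar I\subseteq B$ has no poles, and so lies in $B$.

Take an expansion along $\Omega=\emptyset$. It sends each nonzero homogeneous element of $T$ to a power of $g$ times a unit, so it extends to an embedding of $Q_{gr}(T)$ in $Q[[g]][g^{-1}]$. Suppose that $y\neq0$ has degree $m$, and let $y_jg^{m-j}$ be the term of its expansion with $j$ largest. For homogeneous $a\in I$ with $\bbar a\neq0$, the expansion of $ya\in T$ begins with $y_j\bbar a\,g^{m-j}$. Hence $j\leq m$ and $y_j\bbar I\subseteq B$. So $y_j=\bbar b$ for some $b\in T_j$, and in particular $j\geq0$. Replacing $y$ by $y-bg^{m-j}$ lowers $j$, and after finitely many steps we reach zero.
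\end{proof}

\section{The blowups \texorpdfstring{$T(\divd)$}{T(d)}}\label{BLOWUP}

Fix an effective divisor $\divd$ of degree $d<\mu$. Choose $\Omega$ to contain its support, and choose an expansion $\phi$ along $\Omega$. By \eqref{eq:div} and \eqref{eq:cocycle}, the space
\[
L^{\divd}=\bigoplus_{j\in\ZZ}\{a\in Q_j : a\succeq\divd_j\}
\]
is a subalgebra of $Q$. It contains $L_j$ for every $j\leq0$.

\begin{definition}\label{def:blowup}
The \emph{blowup of $T$ at $\divd$} is the graded subalgebra $T(\divd)=\{a\in T:\phi(a)\in L^\divd[[g]]\}$. Explicitly,
\[
T(\divd)_n=\{a\in T_n : a_j\succeq\divd_j\text{ for }1\leq j\leq n\}.
\]
\end{definition}

This does not depend on our choices. Indeed, $L[[g]]_0\subseteq L^\divd[[g]]$, so conjugation by a unit of $L[[g]]_0$ preserves $L^\divd[[g]]$. By Theorem~\ref{thm:expand}, the choice of $\phi$ is therefore irrelevant. So is the choice of $\Omega$, since $\phi$ is also an expansion along the smallest union of orbits containing the support of $\divd$.

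All the dimensions that we need come from one count.

\begin{lemma}\label{lem:count}
Let $\dive^0=0,\dive^1,\dive^2,\dots$ be effective divisors supported on $\Omega$, with $\deg\dive^j<j\mu$ for $j\geq1$. Put
\[
V=\bigoplus_{n\geq0}\{a\in T_n : a_j\succeq\dive^j\text{ for }1\leq j\leq n\}.
\]
Then $V\cap gT=gV$ and, for all $n\geq0$,
\[
\bbar V_n=H^0(E,\sM_n(-\dive^n))\qquad\text{and}\qquad\dim T_n/V_n=\sum_{j=1}^n\deg\dive^j.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coeffs}, $ga\in V$ if and only if $a\in V$. Thus $V\cap gT=gV$, and so $\dim V_n=\sum_{j=0}^n\dim\bbar V_j$. Also by \eqref{eq:coeffs}, $\bbar V_j\subseteq H^0(E,\sM_j(-\dive^j))$, and the latter space has codimension $\deg\dive^j$ in $B_j$ by Riemann-Roch. Therefore
\[
\dim T_n/V_n=\sum_{j=0}^n\dim B_j/\bbar V_j\ \geq\ \sum_{j=1}^n\deg\dive^j,
\]
with equality only if each of these inclusions is an equality. On the other hand, $a_j$ has no poles on $\Omega$, so the condition $a_j\succeq\dive^j$ amounts to $\deg\dive^j$ linear equations on $a$. This gives the opposite inequality.
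\end{proof}

To compare the quotient rings of $R=T(\divd)$ and $T$, we use the spaces
\begin{equation}\label{eq:P}
P^\ell=\bigoplus_{n\geq0}\{a\in T_n : a_j\succeq\divd_j-\divd_\ell\text{ for all }j\}\qquad(\ell\geq0).
\end{equation}
The conditions with $j\leq\ell$ hold automatically, so $P^\ell$ contains $T_{\leq\ell}$, as well as $P^0=R$. By \eqref{eq:div}, \eqref{eq:cocycle} and \eqref{eq:coeffs}, $P^\ell$ is a right $R$-module. Apply Lemma~\ref{lem:count} with $\dive^j=\divd_j-\divd_\ell$ for $j\geq\ell$, and $\dive^j=0$ otherwise. Writing $\sN=\sM(-\divd)$, we find that $P^\ell\cap gT=gP^\ell$ and
\begin{equation}\label{eq:Pcount}
\bbar{P^\ell_n}=H^0(E,\sN_n(\divd_\ell)),\qquad\dim T_n/P^\ell_n=d\binom{n-\ell+1}{2}\qquad\text{for }n\geq\ell.
\end{equation}

We can now prove Theorem~\ref{ithm:main}.

\begin{theorem}\label{thm:blowup}
Let $R=T(\divd)$, where $\divd$ is effective of degree $d<\mu$, and let $\sN=\sM(-\divd)$.
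\begin{enumerate}
\item $R\cap gT=gR$ and $R/gR=B(E,\sN,\tau)$. Thus $R$ is elliptic of degree $\mu-d$. It is a maximal order and has all the properties listed in Proposition~\ref{prop:standard}.
\item $h_R(t)=h_T(t)-dt/(1-t)^3$ and $Q_{gr}(R)=Q_{gr}(T)$.
\item If $\mu-d\geq2$, then $R_1$ generates $R$. If $\mu-d=1$, then $R_3=R_1R_2+R_2R_1$ and $R_mR_n=R_{m+n}$ for all $m,n\geq2$. Hence $R_1$ and $R_2$ generate $R$, and $R_2$ generates $R^{(2)}$.
\item If $\divd=\divc+\dive$ with $\divc$ and $\dive$ effective, then $R=T(\divc)(\dive)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The case $\ell=0$ above gives $R\cap gT=gR$ and $R/gR=\bbar R=\bigoplus_{n\geq0} H^0(E,\sN_n)$. So $R$ satisfies Hypothesis~\ref{hyp:main}, and Proposition~\ref{prop:standard} and Corollary~\ref{cor:maxorder} apply to it.

(2) By \eqref{eq:Pcount}, $\dim T_n/R_n=d\binom{n+1}{2}$, which gives the Hilbert series. Let $a\in T_\ell$. Left multiplication by $a$ induces a linear map $R_n\to P^\ell_{n+\ell}/R_{n+\ell}$. The source has dimension $1+(\mu-d)\binom{n+1}{2}$, which is quadratic in $n$. The target has dimension $d\binom{n+\ell+1}{2}-d\binom{n+1}{2}$, which is at most linear in $n$. So $ar\in R$ for some nonzero homogeneous $r\in R$, and $a\in Q_{gr}(R)$.

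(3) If $\mu-d\geq2$, then $\bbar R_n\bbar R_1=\bbar R_{n+1}$ for all $n$, by Lemma~\ref{lem:mult} and the fact that $\sN\not\cong\sN^\tau$. Since $g\in R_1$, induction on the degree shows that $R_1$ generates $R$.

Suppose that $\mu-d=1$, so that $\sN\cong\sO_E(q)$ for a point $q$. Then $\bbar R_1\bbar R_2$ and $\bbar R_2\bbar R_1$ are the spaces of sections of $\sN_3$ that vanish at $q$ and at $\tau^{-2}(q)$, respectively. These are distinct planes in the three-dimensional space $\bbar R_3$, so they span it. As $gR_2\subseteq R_1R_2$, it follows that $R_3=R_1R_2+R_2R_1$. Now let $m,n\geq2$. By Lemma~\ref{lem:mult}, $\bbar R_m\bbar R_n=\bbar R_{m+n}$. Moreover,
\[
R_mR_n\supseteq g(R_{m-1}R_n+R_mR_{n-1})=gR_{m+n-1},
\]
by the formula for $R_3$ if $m=n=2$, and by induction on $m+n$ otherwise. Hence $R_mR_n=R_{m+n}$.

(4) By Part~(1), $T(\divc)$ is elliptic, with $T(\divc)/gT(\divc)=B(E,\sM(-\divc),\tau)\subseteq Q$. Regarded as a rational section of $\sM(-\divc)_j$, an element $x\in Q_j$ has divisor $\dv x-\divc_j$. So the ring that Notation~\ref{not:L} attaches to $T(\divc)$ is $L^\divc$, and $\phi$ restricts to an expansion $T(\divc)\to L^\divc[[g]]$ along $\Omega$. Computing the blowup with this expansion, we get
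\[
T(\divc)(\dive)_n=\{a\in T(\divc)_n : a_j\succeq\divc_j+\dive_j\text{ for }1\leq j\leq n\}=T(\divd)_n.\qedhere
\]
\end{proof}

The modules $P^\ell$ are denoted by $T_{\leq\ell}*T(\divd)$ in \cite{RSS}, as the next section confirms. The two statements about them in \cite[Theorem~5.3]{RSS} also follow from \eqref{eq:Pcount}.

\begin{corollary}\label{cor:modules}
Each $P^\ell$ is a finitely generated right $R$-module. If $\mu-d\geq2$, then $P^\ell=T_{\leq\ell}R$.
\end{corollary}

\begin{proof}
Put $P=P^\ell$. For $n\geq\ell$, the sheaf $\sN_n(\divd_\ell)$ has degree $n(\mu-d)+\ell d$. So Lemma~\ref{lem:mult} gives $\bbar P_n\bbar R_2=\bbar P_{n+2}$ for $n\geq\max(\ell,3)$. If $\mu-d\geq2$, it gives $\bbar P_n\bbar R_1=\bbar P_{n+1}$ for all $n\geq\ell$, since the exceptional case of that lemma would force $n=1$, $\divd_\ell=0$ and $\sN\cong\sN^\tau$. As $\bbar P=P/gP$, both claims follow from the graded Nakayama lemma.
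\end{proof}

\section{Relating the two constructions}\label{COMPARE}

It remains to check that Definition~\ref{def:blowup} yields the algebra of \cite{RSS}. We work directly from the definition given there, and use none of the results proved about it. As in that paper, we assume that $\mu\geq2$.

Let $\pi$ be the quotient functor from finitely generated graded right $T$-modules to the category $X=\qgr T$ of such modules modulo finite-dimensional ones, and put $\sO_X=\pi(T)$. By \cite[Theorem~1.3]{AV}, the functor $\sF\mapsto\pi\bigl(\bigoplus_{j\geq0}H^0(E,\sF\otimes\sM_j)\bigr)$ identifies $\coh E$ with $\qgr B\subseteq X$. Under this identification, the shift $[-1]$ sends the structure sheaf $\sO_\dive$ of an effective divisor to $\sO_{\tau^{-1}(\dive)}$. A graded right ideal $J$ is \emph{saturated} if $T/J$ has no nonzero finite-dimensional submodule.

Suppose that $\divd=\sum_rb_r\tau^r(p)$ lies on one orbit. Let $C$ be the ring of lower triangular $\ZZ\times\ZZ$ matrices over $\kk[[x]]$, let $N\in C$ have ones on the subdiagonal and zeros elsewhere, and let $S_\ell$ be the one-dimensional module belonging to the $\ell$th diagonal entry. The definition in \cite{RSS} is phrased in terms of an exact functor $\sF\mapsto\widehat\sF$ from $X$ to right $C$-modules, constructed in \cite{VV} and \cite[Section~5]{VdB}. This functor sends $\sO_X$ to $C$, sends $\sO_{\tau^\ell(p)}$ to $S_\ell$, and sends sheaves on $E$ to modules killed by $N$. Let $\mathfrak J_n\subseteq C$ be the right ideal of matrices whose $(k,\ell)$ entry is divisible by
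\[
x^{b_k+b_{k+1}+\dots+b_{\ell+n-1}}\qquad(k\geq\ell),
\]
where the exponent is zero if $k\geq\ell+n$. It has codimension $d\binom{n+1}{2}$. Let $\sJ_n\subseteq\sO_X$ be the subobject such that $\widehat{\sJ_n}=\mathfrak J_n$ and $\sO_X/\sJ_n$ has a finite filtration with factors among the $\sO_{\tau^\ell(p)}$. Then $M(n,\divd)$ is the saturated right ideal of $T$ with image $\sJ_n$. For general $\divd$, one intersects the right ideals belonging to the separate orbits, and $M(n,\divd)=T$ for $n\leq0$. The blowup in \cite{RSS} is $\bigoplus_nM(n,\divd)_n$, and $T_{\leq\ell}*T(\divd)=\bigoplus_nM(n-\ell,\tau^{-\ell}(\divd))_n$; see \cite[Definitions~3.4, 4.1 and~5.1]{RSS}.

\begin{proposition}\label{prop:compare}
For all $m,n\geq0$,
\[
M(n,\divd)_m=\{a\in T_m : a_{m-i}\succeq\divd_{n-i}\text{ for all }i\geq0\}.
\]
Consequently $T(\divd)=\bigoplus_nM(n,\divd)_n$ and $P^\ell=T_{\leq\ell}*T(\divd)$.
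\end{proposition}

\begin{proof}
Let $K_n$ be the graded subspace of $T$ described by the right hand side. Both sides are intersections over orbits, so we may assume that $\divd=\sum_rb_r\tau^r(p)$.

The homogeneous $y\in L$ with $y\succeq\divd_j$ span a right ideal $I_j$ of $L$, and $I_j\supseteq I_{j+1}$. Thus the series whose coefficient of $g^i$ lies in $I_{n-i}$ for every $i$ form a right ideal of $L[[g]]$, whose preimage in $T$ is $K_n$. By Lemma~\ref{lem:L}(1), each $T_r$ with $r\geq2$ contains an element that is invertible in $L[[g]]$. Hence $K_n$ is a saturated right ideal.

We have $gK_n\subseteq K_{n+1}$, and taking coefficients gives an embedding of graded right $B$-modules
\[
K_n/K_{n+1}\hookrightarrow\bigoplus_{i=0}^n\,(I_{n-i}/I_{n-i+1})[-i].
\]
Since $\divd_{n-i+1}-\divd_{n-i}=\tau^{i-n}(\divd)$, the module $I_{n-i}/I_{n-i+1}$ embeds in the module of twisted sections of $\sO_{\tau^{i-n}(\divd)}$. After the shift, this shows that $\pi(K_n/K_{n+1})$ is a subsheaf of $\sO_{\tau^{-n}(\divd)}^{\oplus(n+1)}$. Now $\sO_{\tau^{-n}(\divd)}$ has length $b_{\ell+n}$ at $\tau^\ell(p)$. So the $C$-module attached to $\pi(K_n/K_{n+1})$ is killed by $N$ and by the diagonal matrix $\Delta$ with $\ell$th entry $x^{b_{\ell+n}}$.

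Separating the entries with $k-\ell\leq n$ from the others shows that $\mathfrak J_{n+1}\subseteq\mathfrak J_n\Delta+\mathfrak J_nN$. Since $K_0=T$, induction gives $\mathfrak J_n\subseteq\widehat{\pi(K_n)}$ for all $n$. The functor is exact and kills no composition factor of $\sO_X/\pi(K_n)$, so $\sJ_n\subseteq\pi(K_n)$.

Finally, for $m\gg0$ both $M(n,\divd)_m$ and $(K_n)_m$ have codimension $d\binom{n+1}{2}$ in $T_m$. For the former, this is the length of $\sO_X/\sJ_n$. For the latter, apply Lemma~\ref{lem:count} with $\dive^j=\max(\divd_{j-m+n},0)$. The two right ideals therefore agree in large degree and, being saturated, they are equal. The last assertion follows from Definition~\ref{def:blowup} and \eqref{eq:P}, since $\tau^{-\ell}(\divd_{j-\ell})=\divd_j-\divd_\ell$.
\end{proof}

\section*{Index of Notation}
\begin{multicols}{2}
{\small
\noindent $a_j$, coefficient of an expansion \hfill\pageref{eq:coeffs}

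\noindent $\divd_n$ \hfill\pageref{eq:cocycle}

\noindent Expansion $\phi$, $L[[g]]$ \hfill\pageref{def:expansion}

\noindent $\Omega$, $\succeq$, $L$, $A$ \hfill\pageref{not:L}

\noindent $P^\ell$ \hfill\pageref{eq:P}

\noindent $Q$, $\dv$ \hfill\pageref{eq:div}

\noindent $T$, $B$, $\mu$ \hfill\pageref{hyp:main}

\noindent $T(\divd)$, $L^\divd$ \hfill\pageref{def:blowup}
}
\end{multicols}

\end{document}
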